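# Flatness of Arens–Michael envelopes of solvable Lie algebras and their finite extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aristov proved that the Arens–Michael envelope $U(\mathfrak g)\to\widehat U(\mathfrak g)$ of a solvable complex Lie algebra is a homological epimorphism. We prove that $\widehat U(\mathfrak g)$ is moreover flat over $U(\mathfrak g)$, and that every matrix over $U(\mathfrak g)$ acts on it with complemented kernel and closed complemented range. We extend both this and Aristov's theorem to every algebra that is a finite module over $U(\mathfrak g)$. For an arbitrary Lie algebra we show that the flat dimension of $\widehat U(\mathfrak g)$ is the dimension of a Levi factor, and we compute all the Tor spaces that obstruct a homological epimorphism.

## 1. Introduction

Algebras are complex and unital. Lie algebras and superalgebras are complex and finite-dimensional. The *Arens–Michael envelope* $\widehat A$ of a finitely generated algebra $A$ is its Hausdorff completion with respect to all submultiplicative seminorms. It is a Fréchet algebra. The algebra $A$ itself carries the finest locally convex topology.

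For right and left $A$-$\widehat\otimes$-modules $X$ and $Y$ in the sense of [H], let $\mathsf B(X,A,Y)$ be the bar complex, with terms $X\widehat\otimes A^{\widehat\otimes n}\widehat\otimes Y$. Denote its homology by $\widehat{\operatorname{Tor}}{}^A_n(X,Y)$. The map $A\to\widehat A$ is a *homological epimorphism* if the augmented complex $\mathsf B(\widehat A,A,\widehat A)\to\widehat A$ has a continuous linear contracting homotopy. This is the definition in [A2], applied to the bar resolution. The symbols $\otimes$ and $\operatorname{Tor}$, and the word "flat", have their purely algebraic meaning.

### Previous results

Taylor [T] showed that $U(\mathfrak g)\to\widehat U(\mathfrak g)$ is a homological epimorphism for abelian $\mathfrak g$, but not for semisimple $\mathfrak g\ne0$. Dosiev [D] and Pirkovskii [P1] treated classes of nilpotent algebras, and Aristov [A1] treated all nilpotent ones. Pirkovskii [P2] proved that solvability is necessary, and Aristov [A2] proved that it is sufficient. Aristov later obtained analogues for algebras of analytic functionals and further completions [A3], and computed their homological dimensions [A4].

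Flatness of $\widehat U(\mathfrak g)$ is classical for abelian $\mathfrak g$, and continuous linear division by polynomial ideals in that case goes back to Djakov and Mitiagin [DM]. Flatness is also known over $p$-adic fields [SS], where the envelope has a very different structure. I know of no earlier flatness theorem for a nonabelian complex Lie algebra.

### New results

**Definition.** Let $A$ be a right Noetherian algebra acting on the left on a Fréchet space $Y$ by continuous operators. We call $Y$ *split flat* over $A$ if:

- $Y$ is a flat $A$-module;
- for every matrix $D$ over $A$, the operator $D:Y^p\to Y^q$ admits a continuous linear map $\sigma:Y^q\to Y^p$ with $D\sigma D=D$.

The second condition says that $D$ has complemented kernel and closed complemented range.

**Theorem A.** *Let $\mathfrak g$ be solvable. Let $U(\mathfrak g)\to A$ be an algebra homomorphism that makes $A$ a finitely generated right $U(\mathfrak g)$-module. Then:*

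1. *multiplication gives an isomorphism $A\otimes_{U(\mathfrak g)}\widehat U(\mathfrak g)\cong\widehat A$;*
2. *$\widehat A$ is split flat as a left $A$-module;*
3. *$A\to\widehat A$ is a homological epimorphism.*

The main result of [A2] is part (3) for $A=U(\mathfrak g)$. By [P1, Proposition 3.7], it amounts to saying that a resolution of the trivial module by finite-rank free modules becomes split exact after tensoring with $\widehat U(\mathfrak g)$. Part (2) gives this for **every** finitely generated module.

Theorem A also applies to algebras with no Hopf structure and of infinite global dimension. It covers all quotients of $U(\mathfrak g)$, their crossed products with finite groups, and all finitely generated algebras that are finite over their centre.

Write $H_n(\mathfrak s)$ for Lie algebra homology with trivial coefficients.

**Theorem B.** *Let $\mathfrak g$ be any Lie algebra, with radical $\mathfrak r$ and Levi factor $\mathfrak s$.*

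1. *$\widehat U(\mathfrak g)$ is split flat over $U(\mathfrak r)$.*
2. *The flat dimension of $\widehat U(\mathfrak g)$ over $U(\mathfrak g)$ is exactly $\dim\mathfrak s$.*
3. *Suppose that $U(\mathfrak g)\to A$ makes $A$ a finitely generated projective right module, for example $A=U(\mathfrak g)$. Then*
$$\widehat{\operatorname{Tor}}{}^A_n(\widehat A,\widehat A)\cong\widehat A\otimes H_n(\mathfrak s)\qquad(n\ge0).$$

Both theorems also hold with left and right interchanged, because $U(\mathfrak g)^{\mathrm{op}}\cong U(\mathfrak g)$.

**Corollary C.** *Let $A$ be the enveloping algebra of a Lie superalgebra with even part $\mathfrak g$. The odd part may be zero. The following are equivalent:*

1. *$\mathfrak g$ is solvable;*
2. *$\widehat A$ is split flat over $A$;*
3. *$\widehat A$ is flat over $A$;*
4. *$A\to\widehat A$ is a homological epimorphism.*

Section 6 gives an application to systems of invariant differential equations.

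### Method

The main step is a division theorem in $\widehat U(\mathfrak n)$ for nilpotent $\mathfrak n$. Division by means of a Neumann series is a known technique; see [NR] for the Hauser–Narváez version for differential operators and its application to flatness. The new ingredient is a monomial order together with the two-parameter family of norms (3.1). An Artin–Rees argument then passes from nilpotent to solvable algebras. We do not use the main theorem of [A2].

## 2. Permanence of split flatness

Let $A$ and $Y$ be as in the Definition, and let $M$ be a finitely generated right $A$-module. A surjection $A^q\to M$ gives $M\otimes_AY$ a quotient topology from $Y^q$. Module maps lift to matrices, so this topology is functorial and independent of the surjection.

A linear functor with values in Fréchet spaces will be called *split exact* if it sends short exact sequences to exact sequences that split continuously. Such a functor sends resolutions to contractible complexes.

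**Lemma 2.1.**

(a) *If $Y$ is split flat, then $M\mapsto M\otimes_AY$ is a split exact functor from finitely generated right modules to Fréchet spaces.*

(b) *If $\Psi$ is a split exact functor on finitely generated right modules, then $\Psi(A)$ is split flat.*

(c) *Countable products of split flat modules are split flat.*

*Proof.* (a) Write $M=\operatorname{coker}D$. The operator $D\sigma$ is a projection onto $DY^p$. Hence $M\otimes_AY$ is Fréchet, and $Y^q\to M\otimes_AY$ has a continuous linear section. Given a surjection $M\to M''$, apply this to the composite $A^q\to M\to M''$. We obtain a section of $M\otimes_AY\to M''\otimes_AY$. Flatness and the open mapping theorem finish the proof.

(b) Put $Y=\Psi(A)$. The functor $\Psi$ sends a matrix $D:A^p\to A^q$ to $D:Y^p\to Y^q$. Exactness gives $\operatorname{Tor}_1^A(M,Y)=0$ for all finitely generated $M$, so $Y$ is flat. The factorization of $D$ through its image becomes a split surjection followed by a split injection. This gives $\sigma$.

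(c) As in (b), both conditions can be tested on finite matrices. They therefore pass to products. ∎

**Lemma 2.2.** *Let $C\to A$ be a homomorphism of finitely generated algebras, and suppose that $A=C^n/L$ as a right $C$-module.*

(a) *The natural map $\widehat C^{\,n}/\overline L\to\widehat A$ is a topological isomorphism. Here $\overline L$ is the closure of the image of $L$.*

(b) *Suppose that $C$ is right Noetherian and $\widehat C$ is split flat over $C$. Then $\widehat A=A\otimes_C\widehat C$, and $\widehat A$ is split flat over $A$. Moreover, $M\otimes_C\widehat C\cong M\otimes_A\widehat A$ topologically for every finitely generated right $A$-module $M$.*

*Proof.* (a) For a submultiplicative seminorm $p$ on $C$, let $\tilde p$ be the quotient seminorm on $A$ of $(c_i)\mapsto\sum p(c_i)$. The Fréchet space $\widehat C^{\,n}/\overline L$ is the Hausdorff completion of $A$ for the seminorms $\tilde p$.

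Every submultiplicative seminorm on $A$ is dominated by a multiple of $\tilde p$, where $p$ is its pullback to $C$. Conversely, left multiplication by $a\in A$ lifts to a matrix over $C$, so it is bounded for $\tilde p$. Its operator seminorm $p'(a)$ is submultiplicative, and $\tilde p(a)\le\tilde p(1)p'(a)$. Thus the two families of seminorms are equivalent.

(b) The space $L\widehat C$ is the range of a matrix, so it is closed and equals $\overline L$. By (a), $\widehat A=A\otimes_C\widehat C$. Now apply Lemma 2.1(b) to the functor $M\mapsto M\otimes_C\widehat C$ on finitely generated right $A$-modules. Finally, $M\otimes_C\widehat C\to M\otimes_A\widehat A$ is a continuous bijection of Fréchet spaces. ∎

We use the standard Rees-algebra proof of the Artin–Rees lemma; compare [SW].

**Lemma 2.3.** *Let $\mathfrak g=\mathfrak g_0\supset\mathfrak g_1\supset\cdots$ be an eventually zero filtration with $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$. Put $J_0=U(\mathfrak g)$. For $k\ge1$, let $J_k$ be spanned by the products $y_1\cdots y_m$ with $y_l\in\mathfrak g_{i_l}$ and $\sum i_l\ge k$. For finitely generated right modules $L\subset M$ there is $k_0$ such that*
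$$L\cap MJ_k\subset LJ_{k-k_0}\qquad(k\ge k_0).$$

*Proof.* The algebra $\bigoplus J_kt^k$ is generated by the finite-dimensional Lie algebra $\bigoplus\mathfrak g_it^i$, so it is Noetherian. The module $\bigoplus MJ_kt^k$ is finitely generated over it. Hence the submodule $\bigoplus(L\cap MJ_k)t^k$ is generated in degrees at most some $k_0$. ∎

**Proposition 2.4.** *Let $\mathfrak a$ be a nilpotent ideal of a Lie algebra $\mathfrak g$. Put $I=\mathfrak aU(\mathfrak g)$ and $A_k=U(\mathfrak g)/I^k$. If $\widehat A_k$ is split flat over $A_k$ for every $k$, then $\varprojlim\widehat A_k$ is split flat over $U(\mathfrak g)$.*

*Proof.* For a finitely generated right module $M$ killed by $I^k$, put $\Phi(M)=M\otimes_{A_k}\widehat A_k$. By Lemma 2.2(b), this does not depend on $k$. The functor $\Phi$ is split exact. For any finitely generated $M$, put
$$\Psi(M)=\varprojlim\Phi(M/MI^k).$$
By Lemma 2.1(b), it suffices to show that $\Psi$ is split exact.

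An exact sequence $0\to L\to M\to N\to0$ gives exact sequences $0\to L_k\to M_k\to N_k\to0$, where
$$L_k=L/(L\cap MI^k),\qquad M_k=M/MI^k,\qquad N_k=N/NI^k.$$
Apply Lemma 2.3 with $\mathfrak g_1\supset\mathfrak g_2\supset\cdots$ the lower central series of $\mathfrak a$. Then $J_k=I^k$, so $LI^k\subset L\cap MI^k\subset LI^{k-k_0}$. Hence $\Psi(L)=\varprojlim\Phi(L_k)$, and $0\to\Psi(L)\to\Psi(M)\to\Psi(N)$ is exact.

It remains to construct compatible continuous linear sections $s_k:\Phi(N_k)\to\Phi(M_k)$. Suppose that $s_k$ is given. The map
$$M_{k+1}\to Z:=M_k\times_{N_k}N_{k+1}$$
is onto, because $L_{k+1}\to L_k$ is onto. So $\Phi(M_{k+1})\to\Phi(Z)$ has a continuous linear section $t$. By exactness, $\Phi(Z)=\Phi(M_k)\times_{\Phi(N_k)}\Phi(N_{k+1})$. Define $s_{k+1}(y)=t(s_k(\bar y),y)$, where $\bar y$ is the image of $y$ in $\Phi(N_k)$. The limit of the $s_k$ is a section of $\Psi(M)\to\Psi(N)$. ∎

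## 3. Division in the nilpotent case

**Theorem 3.1.** *If $\mathfrak n$ is nilpotent, then $\widehat U(\mathfrak n)$ is split flat over $U(\mathfrak n)$.*

We may assume $\mathfrak n\neq0$. Put $U=U(\mathfrak n)$, and let $\mathfrak n=\mathfrak n^1\supset\cdots\supset\mathfrak n^{c+1}=0$ be the lower central series. Choose a basis $x_1,\dots,x_d$ and integers $1\le w_i\le c$ with $\mathfrak n^j=\operatorname{span}\{x_i:w_i\ge j\}$. The monomials $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$, $\alpha\in\mathbb N^d$, form a basis of $U$. Here $0\in\mathbb N$.

Fix $\lambda_1,\dots,\lambda_d\in(1,2)$, linearly independent over $\mathbb Q$. Define linear forms on $\mathbb Z^d$ by
$$w(\gamma)=\sum w_i\gamma_i,\qquad h(\gamma)=\sum(w_i-1)\gamma_i,\qquad\lambda(\gamma)=\sum\lambda_i\gamma_i.$$
Write $|\alpha|=\sum\alpha_i$, and let $e_1,\dots,e_d$ be the standard basis of $\mathbb Z^d$.

In this section, the constants implied by $\lesssim$ and $\asymp$ are **independent of $\alpha$ and of the parameters $R,N$** introduced below.

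### Products of monomials

**Lemma 3.2.** *For each $\mu\in\mathbb N^d$ there is a finite set $\Gamma_\mu\subset\mathbb Z^d$ such that*
$$x^\mu x^\alpha=x^{\alpha+\mu}+\sum_{\gamma\in\Gamma_\mu}b_{\mu\gamma}(\alpha)x^{\alpha+\gamma}\qquad(\alpha\in\mathbb N^d),$$
*where terms with $\alpha+\gamma\notin\mathbb N^d$ are absent, and each $\gamma\in\Gamma_\mu$ satisfies*
$$h(\gamma)>h(\mu),\qquad\lambda(\gamma)<\lambda(\mu),\qquad|b_{\mu\gamma}(\alpha)|\lesssim(1+|\alpha|)^{h(\gamma)-h(\mu)}.$$

*Proof.* Consider the formal series $E=e^{t_1x_1}\cdots e^{t_dx_d}=\sum t^\alpha x^\alpha/\alpha!$. We have
$$\partial_iE=\bigl(e^{t_1\operatorname{ad}x_1}\cdots e^{t_{i-1}\operatorname{ad}x_{i-1}}x_i\bigr)E=\sum_k(\delta_{ik}+n_{ik}(t))\,x_kE.$$
The polynomial $n_{ik}$ contains only monomials $t^\beta$ with
$$\beta\ne0,\qquad w_i+w(\beta)\le w_k.\tag{$*$}$$
Matrices with this property are nilpotent and are closed under sums and products. Inverting the matrix $1+(n_{ik})$ therefore gives
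$$x_iE=\partial_iE+\sum_{k,\beta}p_{ik\beta}\,t^\beta\partial_kE,$$
with a finite sum over pairs $(k,\beta)$ satisfying $(*)$. Comparing coefficients of $t^\alpha$, we get
$$x_ix^\alpha=x^{\alpha+e_i}+\sum_{k,\ \beta\le\alpha}p_{ik\beta}\frac{\alpha!}{(\alpha-\beta)!}\,x^{\alpha+e_k-\beta}.$$
For $\gamma=e_k-\beta$ we have
$$h(\gamma)-h(e_i)=w_k-w_i-w(\beta)+|\beta|\ge|\beta|\ge1,\qquad\lambda(\gamma)<1<\lambda_i.$$
Also $\alpha!/(\alpha-\beta)!\le|\alpha|^{|\beta|}$. This proves the lemma for $\mu=e_i$.

For general $\mu\neq0$, write $x^\mu=x_ix^{\mu-e_i}$ with $i$ the first index in the support of $\mu$, and use induction on $|\mu|$. On composing the two formulas, the shifts $\gamma$ add and the coefficients multiply. The three conditions are preserved. ∎

### Norms

Let $V$ be the Fréchet space of series $a=\sum a_\alpha x^\alpha$ with
$$|a|_r:=\sum_\alpha|a_\alpha|\frac{r^{|\alpha|}}{h(\alpha)!}<\infty\qquad\text{for all }r>0.$$
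For real $R\ge1$ and an integer $N\ge1$, put
$$\omega(\alpha)=R^{\lambda(\alpha)}\frac{(N+|\alpha|)!}{(N+w(\alpha))!},\qquad\|a\|_{R,N}=\sum_\alpha|a_\alpha|\,\omega(\alpha).\tag{3.1}$$
Since $(N+w(\alpha))!/(N+|\alpha|)!=h(\alpha)!\binom{N+w(\alpha)}{h(\alpha)}$, we have
$$2^{-N}|a|_{2^{-c}R}\le\|a\|_{R,N}\le|a|_{R^2}.\tag{3.2}$$
So any family of these norms in which $R$ is unbounded defines the topology of $V$, *however $N$ depends on $R$*.

Write $n=N+|\alpha|$. For fixed $\gamma\in\mathbb Z^d$ and $\alpha,\alpha+\gamma\in\mathbb N^d$,
$$\omega(\alpha+\gamma)\asymp R^{\lambda(\gamma)}n^{-h(\gamma)}\omega(\alpha).\tag{3.3}$$
Indeed, if $l$ and $l+j$ are positive integers, then $(l+j)!/l!$ differs from $l^j$ by a factor of at most $(1+|j|)^{|j|}$. Apply this with $(l,j)=(n,\,w(\gamma)-h(\gamma))$ and with $(l,j)=(N+w(\alpha),\,w(\gamma))$. Then use $n\le N+w(\alpha)\le cn$.

Lemma 3.2 and (3.3) give
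$$|b_{\mu\gamma}(\alpha)|\,\omega(\alpha+\gamma)\lesssim R^{\lambda(\gamma)}n^{-h(\mu)}\omega(\alpha).$$
Hence for each $\mu$ there is $\delta>0$ such that
$$\begin{aligned}\|x^\mu x^\alpha\|_{R,N}&\lesssim R^{\lambda(\mu)}n^{-h(\mu)}\omega(\alpha),\\ \|x^\mu x^\alpha-x^{\alpha+\mu}\|_{R,N}&\lesssim R^{\lambda(\mu)-\delta}n^{-h(\mu)}\omega(\alpha).\end{aligned}\tag{3.4}$$

The next lemma is a form of [A1, Theorem 1.1]. We include a short proof.

**Lemma 3.3.** $\widehat U=V$.

*Proof.* By (3.4), left multiplication by each $u\in U$ is bounded for $\|\cdot\|_{R,N}$. Its operator norm is submultiplicative in $u$ and dominates $\|u\|_{R,N}$, since $\omega(0)=1$.

Conversely, let $\pi$ be a homomorphism from $U$ to a Banach algebra with $\|1\|=1$. Let $\mathfrak f=\bigoplus\mathfrak f_j$ be the free nilpotent Lie algebra of class $c$ on the vector space $\mathfrak n$, and let $F$ be its simply connected group. Lift $x_i$ to $\tilde x_i\in\mathfrak f_{w_i}$. Since $\exp\mathfrak f_1$ generates $F$, we can write $\exp\tilde x_i=\exp y_1\cdots\exp y_l$ with $y_j\in\mathfrak f_1$.

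Apply the dilation of $F$ with parameter $t\in\mathbb C^\times$, followed by the group homomorphism that integrates $\pi$. This gives
$$e^{t^{w_i}\pi(x_i)}=e^{t\pi(y_1)}\cdots e^{t\pi(y_l)}.$$
Thus $\|e^{z\pi(x_i)}\|\le e^{K|z|^{1/w_i}}$ for some $K$. Cauchy's estimate on the circle $|z|=m^{w_i}$ yields $\|\pi(x_i)^m\|\le e^{Km}(m!)^{1-w_i}$.

By the multinomial theorem, $h(\alpha)!\le(cd)^{h(\alpha)}\prod_i(\alpha_i!)^{w_i-1}$. Therefore $\|\pi(x^\alpha)\|\le r^{|\alpha|}/h(\alpha)!$ for some $r$. So $\|\pi(u)\|\le|u|_r$ for all $u\in U$. ∎

### Leading terms

Index the monomial basis of $U^q$ by pairs $m=(s,\mu)\in\{1,\dots,q\}\times\mathbb N^d$. Thus $x^m$ is the column with $x^\mu$ in position $s$. Choose real numbers $\kappa_1,\dots,\kappa_q$ that are distinct modulo $\lambda(\mathbb Z^d)$, and put
$$m+\alpha=(s,\mu+\alpha),\quad h(m)=h(\mu),\quad\lambda(m)=\kappa_s+\lambda(\mu),\quad\omega(m)=R^{\kappa_s}\omega(\mu).$$
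The weights $\omega(m)$ define weighted $\ell^1$-norms $\|\cdot\|_{R,N}$ on $V^q$. Define a total order by
$$m'\prec m\iff h(m')>h(m),\ \text{ or }\ \bigl(h(m')=h(m)\text{ and }\lambda(m')<\lambda(m)\bigr).$$
For each $k$, the set $\{m:h(m)<k\}$ is well ordered, because the sets $\{m:\lambda(m)\le t\}$ are finite.

For $0\ne f\in U^q$, let $\operatorname{lm}f$ be the largest index occurring in $f$. Call $f$ *monic* if the corresponding coefficient is $1$. By Lemma 3.2, $\operatorname{lm}(fx^\alpha)=\operatorname{lm}f+\alpha$, with the same leading coefficient.

**Lemma 3.4.** *Let $f$ be monic, with $m=\operatorname{lm}f$. There are $\delta,b>0$ such that*
$$\|fx^\alpha-x^{m+\alpha}\|_{R,N}\lesssim\bigl(R^{-\delta}+R^bN^{-1}\bigr)\,\omega(m+\alpha).$$

*Proof.* By (3.3), $\omega(m+\alpha)\asymp R^{\lambda(m)}n^{-h(m)}\omega(\alpha)$. So by (3.4), the norm of $x^mx^\alpha-x^{m+\alpha}$ is $\lesssim R^{-\delta}\omega(m+\alpha)$. Each other monomial $x^{m'}$ of $f$ satisfies
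$$\|x^{m'}x^\alpha\|_{R,N}\lesssim R^{\lambda(m')-\lambda(m)}n^{h(m)-h(m')}\omega(m+\alpha).$$
If $h(m')=h(m)$, the exponent of $R$ is negative. Otherwise $n^{h(m)-h(m')}\le N^{-1}$. ∎

### Proof of Theorem 3.1

In each $V^q$, let $F^k$ be the closed span of the monomials with $h\ge k$. Then $\bigcap_kF^k=0$. Fix a right submodule $L\subset U^q$.

**Step 1: the division operators.** The set $\mathcal L=\{\operatorname{lm}f:0\ne f\in L\}$ is stable under adding elements of $\mathbb N^d$. By Dickson's lemma there are monic $f_1,\dots,f_p\in L$, with $m_j=\operatorname{lm}f_j$, such that $\mathcal L=\bigcup_j(m_j+\mathbb N^d)$. Enlarge this list so that it generates $L$. Let $D:U^p\to U^q$ be the matrix with columns $f_j$.

Define linear maps $Q:V^q\to V^p$ and $P:V^q\to V^q$ on monomials as follows.

- If $m\in\mathcal L$, write $m=m_j+\alpha$ with $j$ minimal. Put $Qx^m=x^{(j,\alpha)}$ and $Px^m=0$.
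- If $m\notin\mathcal L$, put $Qx^m=0$ and $Px^m=x^m$.

Both maps are continuous. For $Q$, this holds because $h(m_j+\alpha)!/h(\alpha)!$ grows at most polynomially in $|\alpha|$.

Put $T=DQ+P$. Then $Tx^m=f_jx^\alpha$ in the first case, and $Tx^m=x^m$ in the second. By Lemma 3.4, for every sufficiently large $R$ we can choose $N$ so that
$$\|(T-1)a\|_{R,N}\le\tfrac12\|a\|_{R,N}\qquad(a\in V^q).$$
By (3.2), these norms define the topology of $V^q$. Hence $T$ has the continuous inverse $\sum_{l\ge0}(1-T)^l$.

Put $\sigma=QT^{-1}$ and $\rho=PT^{-1}$. Then
$$1=D\sigma+\rho.\tag{3.5}$$
The operator $T$ preserves each $F^k$, and therefore so does $T^{-1}$. With $k_1=\max_jh(m_j)$, we obtain
$$\rho F^k\subset F^k,\qquad\sigma F^k\subset F^{k-k_1}.\tag{3.6}$$

**Step 2: the remainder vanishes on $L$.** Let $f\in L$ and $k\ge1$. We claim that
$$f=Tg+f',\qquad g\in U^q\text{ supported in }\mathcal L,\qquad f'\in L\cap F^k.\tag{3.7}$$
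If $f\notin F^k$, subtract a multiple of $Tx^{\operatorname{lm}f}\in L$ to cancel its leading term, and repeat. The process terminates because $\{m:h(m)<k\}$ is well ordered. This proves (3.7).

Now $\rho f=Pg+\rho f'=\rho f'\in F^k$. As $k$ is arbitrary, $\rho f=0$. By continuity, $\rho D=0$ on $V^p$. So (3.5) gives $D\sigma D=D$.

Let $D_0$ be any other matrix with image $L$. There are matrices $C_1,C_2$ over $U$ with $D=D_0C_1$ and $D_0=DC_2$. Then $D_0(C_1\sigma)D_0=D_0$. This proves the second condition in the definition of split flatness.

**Step 3: flatness.** Let $K=\ker(D:U^p\to U^q)$. Steps 1 and 2, applied to $K$, give a matrix $D':U^{p'}\to U^p$ with image $K$ and continuous operators $\sigma',\rho'$ such that
$$1=D'\sigma'+\rho',\qquad\rho'K=0,\qquad\rho'F^k\subset F^k.$$
We show that $\rho'(1-\sigma D)=0$.

Apply Lemma 2.3 to the filtration $\mathfrak g_i=\mathfrak n^{i+1}$. By Lemma 3.2, $J_k=\operatorname{span}\{x^\alpha:h(\alpha)\ge k\}$. Hence
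$$L\cap F^k\subset D(U^p\cap F^{k-k_0}).$$
Let $u\in U^p$ and let $k$ be large. Write $Du=Tg+f'$ as in (3.7), and write $f'=Dv$ with $v\in U^p\cap F^{k-k_0}$. Since $Tg=DQg$, we have $u-Qg-v\in K$. Also $\sigma Du=Qg+\sigma f'$. By (3.6),
$$\rho'(u-\sigma Du)=\rho'(v-\sigma f')\in F^{k-\max(k_0,k_1)}.$$
Letting $k\to\infty$ gives $\rho'(1-\sigma D)=0$ on $U^p$, and hence on $V^p$.

If $u\in V^p$ and $Du=0$, it follows that $\rho'u=0$, so $u=D'\sigma'u$. Thus $V^{p'}\to V^p\to V^q$ is exact. This says that $\operatorname{Tor}^U_1(U^q/L,V)=0$. Since $L$ was arbitrary, $V$ is flat. ∎

## 4. Flatness over the radical

Let $\mathfrak g=\mathfrak r\rtimes\mathfrak s$ be a Levi decomposition. The structural facts in this section are close to those in [A5] and [P2]. We prove them in the form we need.

Let $\mathfrak e$ be the span of all generalized eigenspaces, with nonzero eigenvalue, of the operators $\operatorname{ad}x|_{\mathfrak r}$, $x\in\mathfrak g$. This space is invariant under all automorphisms of $\mathfrak g$, so it is an ideal. It lies in $[\mathfrak g,\mathfrak r]$, so it is nilpotent.

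Let $\mathfrak c$ be the centralizer of $\mathfrak s$ in $\mathfrak r$, and let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak c$. Then
$$\mathfrak h\text{ is nilpotent},\qquad[\mathfrak h,\mathfrak s]=0,\qquad\mathfrak r=\mathfrak e+\mathfrak h.\tag{4.1}$$
To see the last equality, note that each nontrivial simple $\mathfrak s$-submodule of $\mathfrak r$ contains a vector of nonzero weight, and hence lies in $\mathfrak e$. The root spaces of $\mathfrak c$ for nonzero roots of $\mathfrak h$ also lie in $\mathfrak e$.

**Lemma 4.1.** *Every homomorphism $\pi$ from $U(\mathfrak g)$ to a Banach algebra kills a power of $\mathfrak eU(\mathfrak g)$.*

*Proof.* Let $Z\subset\mathfrak r$ be a generalized eigenspace of $\operatorname{ad}x$ with eigenvalue $\zeta\ne0$. The span of all products of $m$ elements of $\pi(Z)$ is finite-dimensional, and $\operatorname{ad}\pi(x)-m\zeta$ is nilpotent on it. So this span is zero once $m|\zeta|>2\|\pi(x)\|$.

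Thus $\mathfrak e$ has a basis whose elements have nilpotent images. By the Poincaré–Birkhoff–Witt theorem, $\pi(U(\mathfrak e))$ has finite dimension, say $k$. By Lie's theorem, $\mathfrak e$ acts on this algebra, through left multiplication, by triangular matrices. Their diagonal entries vanish on a basis of $\mathfrak e$, and hence on all of $\mathfrak e$. So every product of $k$ elements of $\pi(\mathfrak e)$ is zero. Since $\mathfrak e$ is an ideal, $\pi$ kills $(\mathfrak eU(\mathfrak g))^k$. ∎

We also use Taylor's description [T, §7]:
$$\widehat U(\mathfrak s)=\prod_\tau\operatorname{End}E_\tau,\tag{4.2}$$
where $E_\tau$ runs over the simple finite-dimensional $\mathfrak s$-modules.

**Proof of Theorem B(1).** Put
$$I=\mathfrak eU(\mathfrak r),\qquad A_k=U(\mathfrak r)/I^k,\qquad G_k=U(\mathfrak g)/(\mathfrak eU(\mathfrak g))^k.$$
By (4.1), $U(\mathfrak r)=U(\mathfrak e)U(\mathfrak h)$. The image of $U(\mathfrak e)$ in $A_k$ is finite-dimensional. So $A_k$ is a finitely generated right $U(\mathfrak h)$-module, say $A_k=U(\mathfrak h)^n/L$.

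By Theorem 3.1 and Lemma 2.2, $\widehat A_k$ is split flat over $A_k$. By Proposition 2.4, $W=\varprojlim\widehat A_k$ is split flat over $U(\mathfrak r)$.

Put $C=U(\mathfrak h\oplus\mathfrak s)=U(\mathfrak h)\otimes U(\mathfrak s)$. As right $C$-modules,
$$G_k=A_k\otimes U(\mathfrak s)=C^n/(L\otimes U(\mathfrak s)).$$
The universal property of the envelope gives $\widehat C=\widehat U(\mathfrak h)\widehat\otimes\widehat U(\mathfrak s)$. The subspace $\overline L$ is complemented in $\widehat U(\mathfrak h)^n$. So Lemma 2.2(a) shows that multiplication is an isomorphism
$$\widehat A_k\widehat\otimes\widehat U(\mathfrak s)\cong\widehat G_k.$$
These isomorphisms are left $U(\mathfrak r)$-linear and compatible as $k$ varies.

Lemma 4.1 gives $\widehat U(\mathfrak g)=\varprojlim\widehat G_k$. Using (4.2), we obtain an isomorphism of Fréchet left $U(\mathfrak r)$-modules
$$\widehat U(\mathfrak g)\cong\prod_\tau W\otimes\operatorname{End}E_\tau.$$
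The right side is split flat by Lemma 2.1(c). ∎

**Proof of Theorem A(1) and (2).** Apply Theorem B(1) with $\mathfrak s=0$, and then Lemma 2.2(b). ∎

## 5. Homological epimorphisms and their obstructions

Keep the Levi decomposition, and now put $U=U(\mathfrak g)$ and $V=\widehat U(\mathfrak g)$. Write $\operatorname{CE}(\mathfrak g,Y)=\Lambda^\bullet\mathfrak g\otimes Y$ for the Chevalley–Eilenberg chain complex. The sign $\simeq$ denotes continuous linear homotopy equivalence. We regard $H_\bullet(\mathfrak s)$ as a complex with zero differential.

**Proposition 5.1.** *There is an equivalence $\operatorname{CE}(\mathfrak g,V)\simeq H_\bullet(\mathfrak s)$ given in degree zero by the counit.*

*Proof.* The complex $\operatorname{CE}(\mathfrak r,U(\mathfrak r))$ is a finite free resolution of the trivial right $U(\mathfrak r)$-module. By Theorem B(1) and Lemma 2.1(a), $\mathfrak rV$ is closed and $\operatorname{CE}(\mathfrak r,V)\to V/\mathfrak rV$ is a homotopy equivalence. By Lemma 2.2(a), $V/\mathfrak rV=\widehat U(\mathfrak s)$.

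Consider the natural chain map
$$\theta:\operatorname{CE}(\mathfrak g,V)\to\operatorname{CE}(\mathfrak s,\widehat U(\mathfrak s)).$$
Filter both sides increasingly by the number of exterior factors from $\mathfrak s$. On the $p$-th quotient, $\theta$ is, up to shift and sign, the homotopy equivalence
$$\Lambda^p\mathfrak s\otimes\operatorname{CE}(\mathfrak r,V)\to\Lambda^p\mathfrak s\otimes\widehat U(\mathfrak s).$$
So the cone of $\theta$ has a finite, degreewise split filtration with contractible quotients. The cone is therefore contractible, and $\theta$ is a homotopy equivalence.

By (4.2), the target of $\theta$ is the product of the finite-dimensional complexes $\operatorname{CE}(\mathfrak s,\operatorname{End}E_\tau)$. For nontrivial $E_\tau$ these are acyclic by Whitehead's vanishing theorem, and hence contractible. The remaining factor is $\operatorname{CE}(\mathfrak s,\mathbb C)\simeq H_\bullet(\mathfrak s)$. ∎

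**Proof of Theorem B(2).** Let $M$ be any right $U$-module. For $\mathfrak k=\mathfrak g$ or $\mathfrak r$ we have $\operatorname{Tor}^{U(\mathfrak k)}_n(M,V)=H_n(\mathfrak k,M\otimes V)$. By Theorem B(1), the Hochschild–Serre spectral sequence collapses to
$$\operatorname{Tor}^U_n(M,V)=H_n(\mathfrak s,M\otimes_{U(\mathfrak r)}V).$$
This vanishes for $n>\dim\mathfrak s$. Proposition 5.1 gives
$$\operatorname{Tor}^U_n(\mathbb C,V)=H_n(\mathfrak s),\tag{5.1}$$
which is nonzero for $n=\dim\mathfrak s$ because $\mathfrak s$ is unimodular. ∎

We now use a standard fact. For spaces of at most countable dimension with the finest locally convex topology, $\widehat\otimes$ is the algebraic tensor product with its finest topology. Algebraic chain maps and homotopies between such spaces are automatically continuous.

The next lemma uses the Cartan–Eilenberg "inverse process", as in [P1].

**Lemma 5.2.** *For every Fréchet right $V$-module $X$ there is an equivalence $\mathsf B(X,U,V)\simeq X\otimes H_\bullet(\mathfrak s)$ given in degree zero by the action map.*

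*Proof.* The bar resolution of $U$ and the Koszul resolution $U\otimes\Lambda^\bullet\mathfrak g\otimes U$ are homotopy equivalent as complexes of bimodules, by maps equal to the identity in degree zero. Applying $X\widehat\otimes_U(-)\widehat\otimes_UV$ gives
$$\mathsf B(X,U,V)\simeq\operatorname{CE}(\mathfrak g,X\widehat\otimes V),$$
where $\xi\in\mathfrak g$ acts by $x\otimes v\mapsto x\otimes\xi v-x\xi\otimes v$.

The coproduct, the counit $\varepsilon$ and the antipode $S$ extend continuously to $V$ by its universal property. In Sweedler notation, the map
$$\Theta(x\otimes v)=\sum xv_{(1)}\otimes v_{(2)}$$
is a topological automorphism of $X\widehat\otimes V$, with inverse $x\otimes v\mapsto\sum xS(v_{(1)})\otimes v_{(2)}$. It satisfies
$$\Theta(x\otimes\xi v-x\xi\otimes v)=(1\otimes\xi)\Theta(x\otimes v),\qquad(1\otimes\varepsilon)\Theta(x\otimes v)=xv.$$
Thus $\Theta$ identifies our complex with $X\widehat\otimes\operatorname{CE}(\mathfrak g,V)$. Apply Proposition 5.1. ∎

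**Proof of Theorems A(3) and B(3).** Let $A$ be as in either statement, and put $B=\widehat A$. Choose a resolution $F_\bullet\to A$ by free right $U$-modules of finite rank.

In both cases $B=A\otimes_UV$, and the augmented complex $F_\bullet\otimes_UV\to B$ is contractible. For solvable $\mathfrak g$, this follows from Theorem A(1), Theorem B(1) and Lemma 2.1(a). For projective $A$, the resolution already splits over $U$, and Lemma 2.2(a) identifies $B$.

The resolutions $F_\bullet$ and $\mathsf B(A,U,U)$ of $A$ are homotopy equivalent over $U$. Hence the augmented complex $\mathsf B(A,U,V)\to B$ is contractible. It is therefore an admissible resolution of $B$ by free left $A$-$\widehat\otimes$-modules. The bar resolution $\mathsf B(A,A,B)\to B$ is another one.

By the comparison theorem [H, Chapter III], these two resolutions are homotopy equivalent over $A$, compatibly with their augmentations. Apply $B\widehat\otimes_A(-)$ and then Lemma 5.2:
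$$\mathsf B(B,A,B)\simeq\mathsf B(B,U,V)\simeq B\otimes H_\bullet(\mathfrak s).$$
In degree zero the composite is multiplication. Taking homology proves Theorem B(3). If $\mathfrak s=0$, the right side is $B$ in degree zero, which proves Theorem A(3). ∎

**Proof of Corollary C.** By the Poincaré–Birkhoff–Witt theorem for superalgebras, $A$ is a nonzero free right $U$-module of finite rank. If $\mathfrak g$ is solvable, Theorem A gives (2), (3) and (4).

Otherwise, put $n=\dim\mathfrak s>0$. We have $\widehat A=A\otimes_UV\ne0$, so Theorem B(3) shows that (4) fails. By (5.1),
$$\operatorname{Tor}^A_n(\mathbb C,\widehat A)=\operatorname{Tor}^U_n(\mathbb C,V)\ne0.$$
So (2) and (3) fail as well. ∎

## 6. Invariant differential equations

Let $G$ be the simply connected complex Lie group of $\mathfrak g$. Let $\mathcal O_{\exp}(G)$ be the space of holomorphic functions on $G$ that are dominated by a locally bounded submultiplicative weight. For $G=\mathbb C^d$, these are the entire functions of exponential type.

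View $U=U(\mathfrak g)$ as the algebra of left-invariant differential operators. By results of Akbarov and Aristov [A1, §2], the pairing $\langle u,f\rangle=(uf)(e)$ identifies $\mathcal O_{\exp}(G)$ with the strong dual of $V=\widehat U(\mathfrak g)$. Under this pairing, the action of $u\in U$ is the transpose of right multiplication by $u$.

We obtain a solvability theorem of Ehrenpreis–Malgrange type.

**Corollary D.** *Let $G$ be solvable, and let $D$ be a $q\times p$ matrix over $U$. Suppose that $g\in\mathcal O_{\exp}(G)^q$ satisfies $ug=0$ for every row $u\in U^q$ with $uD=0$. Then $Df=g$ has a solution $f\in\mathcal O_{\exp}(G)^p$, which can be chosen to depend linearly and continuously on $g$.*

*In particular, every nonzero left-invariant differential operator has a continuous linear right inverse on $\mathcal O_{\exp}(G)$.*

*If $G$ is not solvable, some system satisfying these compatibility conditions has no solution in $\mathcal O_{\exp}(G)$.*

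*Proof.* Choose a matrix $D'$ whose rows generate the left module $\{u:uD=0\}$. By the right-handed form of Theorem A(2), the sequence
$$V^{q'}\xrightarrow{\ \cdot D'\ }V^q\xrightarrow{\ \cdot D\ }V^p$$
is exact, and both maps have complemented kernels and closed complemented ranges. Hence $1=\sigma\circ(\cdot D)+(\cdot D')\circ\tau$ on $V^q$ for some continuous linear maps $\sigma,\tau$. Transposing gives $1=D\sigma^t+\tau^tD'$. Since $D'g=0$, we may take $f=\sigma^tg$.

For a single nonzero operator there are no compatibility conditions, because $U$ is a domain.

Finally, suppose that every compatible system is solvable. Then the Chevalley–Eilenberg cochain complex with coefficients in $\mathcal O_{\exp}(G)$ is exact in positive degrees. By the dual of the right-handed form of Proposition 5.1, its cohomology is $H_\bullet(\mathfrak s)^*$. This forces $\mathfrak s=0$. ∎

## 7. Remarks

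**Other completions.** Let $\mathfrak g$ be solvable and let $\mathfrak a$ be any nilpotent ideal. Theorem A(2) and Proposition 2.4 show that $\varprojlim_k\bigl(U/(\mathfrak aU)^k\bigr)^{\wedge}$ is split flat over $U$. By [A6], a Banach completion of $U$ satisfies a polynomial identity exactly when it kills a power of $[\mathfrak g,\mathfrak g]U$. Taking $\mathfrak a=[\mathfrak g,\mathfrak g]$ shows that the Banach PI-envelope considered in [A3] is also split flat.

**Limits of the flatness statement.** Faithful flatness fails in general. For the Heisenberg algebra with central generator $z$, the element $1-z$ is invertible in $\widehat U$ but not in $U$.

Flatness with respect to completed tensor products, in the sense of [H], fails already for $U=\mathbb C[z]$. Let $z$ act on $X=\mathcal O(\mathbb C_t)$ as $\partial_t$. Then $e^{zt}$ is a nonzero element of $\widehat{\operatorname{Tor}}{}^U_1(X,\widehat U)=\ker(z-\partial_t)$.
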